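\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,hyperref,geometry,enumitem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand\eex{{\mathrm{Ex}}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}

\title{On light 0-1 matrices with linear extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A 0-1 matrix is light if each of its columns contains a single 1. Pettie and Tardos conjectured that a light matrix has a linear extremal function exactly when it avoids two specific matrices of weight four and their reflections. We prove this conjecture. In particular, the extremal function of every light matrix is either $O(n)$ or $\Omega(n\alpha(n))$. The result contains the Marcus--Tardos theorem on permutation matrices and Geneson's theorem on double permutation matrices. It complements the characterization of connected matrices with linear extremal functions given by Kucheriya and Tardos.
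\end{abstract}

\section{Introduction}

The extremal theory of 0-1 matrices is the Tur\'an theory of bipartite graphs in which both vertex classes are linearly ordered. Its basic notions are the following.

\begin{definition}
A 0-1 matrix \emph{contains} the 0-1 matrix $A$ if one of its submatrices has a $1$ wherever $A$ does. Otherwise it \emph{avoids} $A$. The \emph{weight} of a matrix is its number of $1$ entries. We write $\eex(n,m,A)$ for the largest weight of an $n\times m$ matrix avoiding $A$, and call $\eex(n,A)=\eex(n,n,A)$ the \emph{extremal function} of $A$.
\end{definition}

F\"uredi and Hajnal \cite{FH} asked in 1992 which matrices have linear extremal functions. Marcus and Tardos \cite{MT} proved that permutation matrices do, and this settled the Stanley--Wilf conjecture. Geneson \cite{G09} extended their theorem to permutation matrices with doubled columns. The general question is open, and by the results of Keszegh \cite{Ke} and Geneson \cite{G09} it cannot be answered by a finite list of forbidden submatrices.

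Complete answers are known in the \emph{connected} case. F\"uredi, Kostochka, Mubayi and Verstra\"ete \cite{FKMV} gave them for vertex-ordered and convex geometric graphs, and Kucheriya and Tardos \cite{KT} for edge-ordered graphs and 0-1 matrices. As noted in \cite{KT}, the following class lies at the opposite extreme.

\begin{definition}
A 0-1 matrix is \emph{light} if every column contains exactly one $1$. Its \emph{word} lists, from left to right, the rows in which these entries stand. A word over a linearly ordered alphabet is \emph{admissible} if it has no subsequence order-isomorphic to any of
\[1212,\quad 2121,\quad 1323,\quad 3231,\quad 3121,\quad 1213.\]
\end{definition}

These six words belong to the matrices
\[Q_3=\begin{pmatrix}1&0&1&0\\0&1&0&1\end{pmatrix},\qquad
Q_3'=\begin{pmatrix}1&0&0&0\\0&0&1&0\\0&1&0&1\end{pmatrix}\]
and their reflections. Building on the work of Hart and Sharir \cite{HS}, F\"uredi and Hajnal \cite{FH} showed that $\eex(n,Q_3)$ and $\eex(n,Q_3')$ are $\Theta(n\alpha(n))$, where $\alpha$ is the inverse Ackermann function. Pettie and Tardos \cite[Conjecture~4.2]{PT} conjectured that these are the only obstacles: every light matrix with an admissible word should have a linear extremal function.

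Besides the theorems of \cite{MT,G09}, the evidence consisted of the matrices of weight four \cite{FH,T} and of various families found by Keszegh \cite{Ke}, Fulek \cite{Fu}, Pettie \cite{P} and Geneson \cite{G26}. The closest earlier work is that of Geneson and Pettie \cite{GP}. They verified the conjecture in weight five and for several further infinite families, among them permutation matrices crossed by one additional row.

Here we prove the conjecture in full. In Section~\ref{sec2} we state the result and reduce it to a statement about disjoint rectangles. Sections~\ref{sec3} and~\ref{sec4} develop the tools, and Section~\ref{sec5} contains the main induction. We close with remarks and open problems in Section~\ref{sec6}.

\section{Light matrices with linear extremal functions}\label{sec2}

\begin{theorem}[Dichotomy]\label{dich}
Let $A$ be a light matrix. If the word of $A$ is admissible, then $\eex(n,m,A)=O(n+m)$. Otherwise $\eex(n,A)=\Omega(n\alpha(n))$.
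\end{theorem}

\begin{corollary}
Up to reflections, $Q_3$ and $Q_3'$ are the only minimal light matrices with non-linear extremal functions. Repeating a column of a light matrix in place preserves the linearity of its extremal function.
\end{corollary}

The upper bound uses no earlier result on forbidden matrices, but several ingredients have predecessors. Rows are drawn as bars in Fulek's visibility method \cite{Fu}. We count rows with many entries rather than the entries themselves, as Nivasch \cite{N} does for sequences. The words in Section~\ref{sec3} are built by wrapping and insertion, in the spirit of Klazar and Valtr \cite{KV} and Pettie \cite{P}. The layering in Lemma~\ref{layers} is modeled on the distance-level argument of Gy\'arf\'as \cite{Gy} for coloring overlap graphs.

A \emph{gap} of a letter in a word is a non-empty factor lying between two consecutive occurrences of that letter.

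\begin{lemma}\label{gap}
A word is admissible if and only if the following holds. Whenever $b$ occurs in a gap of $a$, and $c\le b<a$ or $c\ge b>a$, all occurrences of $c$ lie in this gap.
\end{lemma}

\begin{proof}
An occurrence of $c$ outside the gap gives a subsequence $caba$ or $abac$. These are exactly the six forbidden words.
\end{proof}

So in an admissible word the letters of a gap occur nowhere else, and every gap contains the smallest or the largest letter. Hence a letter has at most two gaps. Admissibility is preserved by deleting symbols, repeating symbols in place, reversing the word and reversing the alphabet. This lets us reflect our pictures freely.

For the induction we need rows that have a thickness.

\begin{definition}
The \emph{span} and the \emph{range} of a planar set are its projections to the $x$-axis and the $y$-axis. A \emph{bar} is a closed axis-parallel rectangle, possibly degenerate, together with finitely many pairwise disjoint closed intervals in its span, called its \emph{blocks}. A \emph{system} is a finite set of pairwise disjoint bars. Its \emph{box} is the smallest axis-parallel rectangle containing it.

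A \emph{copy} of a word $a_1\dots a_n$ consists of a bar $R_a$ for each letter $a$ and a block $B_i$ of $R_{a_i}$ for each $i$. We require that the ranges of the bars are disjoint and increase with $a$, and that $B_1,\dots,B_n$ are disjoint and go from left to right.

A system is \emph{$K$-dense} if, for some $M\ge1$, there are $M$ vertical lines such that every block contains the abscissa of one of them, there are at least $KM$ bars, and every bar has at least $K$ blocks.
\end{definition}

\begin{theorem}\label{bars}
For every admissible word $P$ there is a $K$ such that every $K$-dense system contains a copy of $P$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{dich} from Theorem~\ref{bars}.]
The lower bound is the result of \cite{FH} quoted above. For the upper bound we may assume that $A$ has no zero rows. Indeed, let $A$ have $k$ rows. Take a matrix avoiding $A$, remove its first and last $k$ rows, and split the rest by the residue of the row index modulo $k$. Each of the $k$ parts avoids $A$ with its zero rows deleted.

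Let $K$ be given by Theorem~\ref{bars} for the word of $A$. In an $n\times m$ matrix, draw a $1$ in position $(i,j)$ as the point $(j,i)$. Divide the points of each row into groups of $K$ consecutive points, ignoring fewer than $K$. Each group spans a bar with $K$ one-point blocks. If the weight is at least $K^2m+Kn$, this system is $K$-dense, so the matrix contains $A$.
\end{proof}

A \emph{refinement} of a system is obtained by deleting some bars, shortening the others horizontally, and giving them new blocks, each of which contains an old block of the same bar. For example, we may \emph{merge} consecutive blocks into their convex hull. We may also cut a bar into \emph{pieces}, each made of consecutive blocks. A copy of a word in a refinement, or in the system of all pieces, yields a copy in the original system. We say that a copy \emph{lies in} an interval if all of its blocks do.

It is convenient to suppress constants. From now on a \emph{dense system} means an infinite sequence of systems whose $n$th member is $K_n$-dense, where $K_n\to\infty$. Constructions are carried out in each member separately, and we pass to subsequences freely. The word \emph{many} stands for a quantity that tends to infinity along the sequence. Theorem~\ref{bars} says that no dense system avoids an admissible word. We will use two simple facts.
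\begin{enumerate}[label=(D\arabic*)]
\item If the bars or the blocks of a dense system are colored with boundedly many colors, then one color class gives a dense refinement.
\item The bars meeting a horizontal line have disjoint spans, so there are at most $M$ of them. Deleting them leaves a dense system.
\end{enumerate}

\section{Rooted words}\label{sec3}

In this section we work on a line. In the applications, the root of a string will record the height of a bar.

\begin{definition}
A \emph{rooted word} is a word over an unordered alphabet in which the first occurrence of each letter $a$ is written $\dot a$ and called the \emph{root} of $a$. The other symbols are \emph{marks}.

The classes $\cA$ and $\cB$ of rooted words are the smallest classes that contain the empty word and are closed under the following rules, respectively:
\begin{align*}
p_1q_1,\dots,p_kq_k\in\cA\quad&\Longrightarrow\quad p_k\cdots p_1\;\dot a\,a^{r_0}\;q_1a^{r_1}\cdots q_ka^{r_k}\in\cA,\\
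pq,\ v\in\cB\quad&\Longrightarrow\quad \dot b\;p\;b^r\,v\,b^s\;q\in\cB.
\end{align*}
In each rule the words on the left have disjoint alphabets, the letter $a$ or $b$ is new, and the exponents are non-negative.
\end{definition}

A \emph{string} consists of a real number, its \emph{root}, and finitely many larger numbers, its \emph{marks}. A finite family of strings \emph{contains} a rooted word if we can assign strings to the letters and strictly increasing numbers to the symbols, so that the root and the marks of each letter go to the root and to marks of its string.

A family with $M\ge1$ distinct marks is \emph{$C$-dense} if it has at least $CM$ strings, each with at least $C$ marks. A family is \emph{$K$-detached} if there is an interval $I$, divided into $N$ subintervals, such that at least $KN$ strings have their roots to the left of $I$ and have marks in at least $K$ of the subintervals.

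\begin{lemma}\label{strings}
For all $u\in\cA$, $w\in\cB$ and $K$ there is a $C$ such that every $C$-dense family contains $u$, contains $w$, or is $K$-detached.
\end{lemma}

\begin{proof}
We use induction on $|u|+|w|$. The claim is trivial if either word is empty, so let $u$ and $w$ be given by the two rules above. Call a family \emph{bad} if it has none of the three properties. We call
\[(p_1,q_1),\ \dots,\ (p_k,q_k),\ (p,q),\ (v,\emptyset),\ (\emptyset,v)\]
the \emph{cut words}. By induction there is a $C_0\ge K$ such that every bad $C_0$-dense family contains $xy$ for each cut word $(x,y)$.

Consider a bad $C$-dense family with $M$ distinct marks. These marks and the open intervals into which they cut the line are the $2M+1$ \emph{atoms}. We say that $J\subset I$ is \emph{wrapped in $I$} if, for every cut word $(x,y)$, there is a copy of $xy$ inside $I$ with $x$ to the left of $J$ and $y$ to the right of $J$.

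We build a tree of intervals, starting from the whole line. A node $I$ that is not an atom is divided into as few intervals as possible, but at least two, each of which is an atom or a union of atoms wrapped in $I$. These are the children of $I$.

We claim that, for a suitable constant $d$, a node with $t$ children has at most $dt$ strings with marks in more than $d$ of the children. We may assume $t>d$. Join the children into consecutive pairs, ignoring the last child if $t$ is odd. By minimality no pair is wrapped, so we can color each pair with a cut word for which the condition fails. Number the pairs of each color from left to right. A \emph{fence} consists of the pairs of one color whose numbers lie in one residue class modulo $3$. Its \emph{spaces} are the intervals between its consecutive members.

A string under consideration has marks in a large number of pairs of one color. Select one mark in each of these pairs. One of the three fences of this color contains neither the root of the string nor more than half of the selected marks. If $d$ is large, the string has marks in more than $C_0$ spaces of this fence. We assign the string to the fence.

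Fix a fence with $h$ members and color $(x,y)$. Fewer than $2Kh$ of its strings are rooted to the left of the whole fence, as the family is not $K$-detached. Its other strings are rooted in spaces. Keep only their marks in spaces other than the space of their root, and contract each space to a point. The resulting family is bad. If it had $C_0h$ strings, it would contain $xy$. The symbols of this copy would lie in distinct spaces, so some member of the fence would have $x$ on its left and $y$ on its right, contrary to its color. There are boundedly many fences, so the claim follows.

The total number of children in the tree is at most $6M$. So if $C>6d$, some string has marks in at most $d$ children of every node. Descend the tree, always entering a child with the most marks of this string. The number of marks drops at least $\log_dC$ times. Taking every second drop, we obtain nodes $I_1\subset I_2\subset\dots\subset I_{2N}$ and marks $x_j\in I_j$ such that $I_j$ is wrapped in a subinterval of $I_{j+1}$ that does not contain $x_{j+1}$. Here $N$ is as large as we wish.

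Suppose first that the root of the string lies in $I_N$. Then $x_{j+1}$ is to the right of $I_j$ for all $j\ge N$. Take a node containing the root and $r_0$ marks, and wrap it with $(p_1,q_1)$. Take the next $r_1$ marks, wrap a node containing everything so far with $(p_2,q_2)$, and so on. This gives $u$.

Otherwise the root is to the left of $I_N$. For $h=r+s+2$, any two of the marks $x_1,\dots,x_h$ are separated by a copy of $v$ in $I_h$. So $b^rvb^s$ appears in $I_h$. Wrapping $I_h$ with $(p,q)$ inside $I_N$ gives $w$. In both cases the family is not bad, a contradiction.
\end{proof}

The order on our line will only partly reflect the order in the plane. The next definition describes the information that survives.

\begin{definition}
A mark $c$ of a rooted word \emph{covers} the symbols of the shortest factor that ends at $c$ and contains the root of each of its marks. We write $c'\prec c$ if $c$ covers a mark $c'\ne c$. Two letters \emph{overlap} if there are marks $c\prec c'\prec c''$ with $c,c''$ belonging to one of them and $c'$ to the other. A letter $y$ \emph{follows} $z$ if some sequence of letters leads from $z$ to $y$, with roots going from left to right, in which consecutive letters overlap.

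A \emph{certificate} for a word $P$ is a rooted word whose alphabet includes that of $P$, such that the marks of the letters of $P$ spell $P$ and form a $\prec$-chain, and each letter of $P$ follows all smaller letters of $P$.
\end{definition}

A mark covers everything covered by the marks it covers. Covering is also preserved when new letters are inserted.

\begin{lemma}\label{cert}
Every admissible word has a certificate in $\cA$ and a certificate in $\cB$.
\end{lemma}

\begin{proof}
We start with $\cB$, and at first we read $\prec$ as the left-to-right order. By induction on the number of letters, we construct a certificate $w(P)$ of the form $\dot ff\cdots f$, where $f$ is an auxiliary letter and all letters of $P$ follow $f$. For the empty word we take $\dot fff$.

Let $a$ be the smallest letter. It has at most one gap, so we can write $P=P'a^rGa^sP''$ with $r\ge1$, where $G$ is this gap or is empty, and $a$ does not occur in $P'P''$.

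If $G$ is empty, cut $w(P'P'')$ as $pq$ between the marks spelling $P'$ and those spelling $P''$, and between the two marks of its initial letter. If $G$ is not empty, its letters are larger than all the others. We then take a new largest letter $t$. The word $P'ttP''$ is admissible and has fewer letters than $P$. Cut $w(P'ttP'')$ as $pq$ between the two marks of $t$. In both cases put
\[w(P)=\dot ff\;\dot a\;p\;a^r\,w(G)\,a^s\;q\;f,\]
with all auxiliary letters distinct. The letter $a$ overlaps $f$ and the initial letter of $p$. If $G$ is not empty, then $t$ overlaps the initial letter of $w(G)$. So $w(P)$ is as required.

To return to the true meaning of $\prec$, add one letter for each root of $w(P)$. Put its root at the very front and its only mark immediately after the given root. The word stays in $\cB$, and each old mark now covers all earlier old symbols.

We turn to $\cA$. By induction on the number of maximal constant factors of $P$, we first construct $u(P)\in\cA$ with three properties. The marks of the letters of $P$ spell $P$ and form a $\prec$-chain. The roots of these letters are in increasing order. Every mark of such a letter $z$ covers some symbol to the left of $\dot z$. For the empty word we take the empty word.

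Let $a$ be the last letter, and write $P=P_0a^{r_1}P_1\cdots P_{k-1}a^{r_k}$, where $P_1,\dots,P_{k-1}$ are its gaps and $P_0$ does not contain $a$. Cut $u(P_0)$ as $p_0q_0$ between the roots of the letters smaller than $a$ and the roots of the letters larger than $a$. For $j\ge1$, take $u(aP_j)$, rename its letter $a$ to an auxiliary letter $a_j$, and cut it as $p_jq_j$ immediately after $\dot a_j$. With a further auxiliary letter $e$, put
\[u(P)=p_{k-1}\cdots p_1\;\dot e\;p_0\;\dot a\;q_0\;e\;a^{r_1}\,q_1\,a^{r_2}\cdots q_{k-1}\,a^{r_k}.\]
This word is in $\cA$, and its roots are in the right order by Lemma~\ref{gap}. A mark of $a$ covers the mark $e$, and hence every symbol from $\dot e$ up to itself. For $j\ge1$, the marks spelling $P_j$ cover $\dot a_j$, and hence all earlier marks of $a$. This proves the three properties.

Finally, for each letter $z$ of $P$ we add two letters $z^-$ and $z^+$. Insert $\dot z^-z^-$ immediately before $\dot z$ and $\dot z^+z^+$ immediately after it, and give each new letter a second mark at the end of the word. Adding the letters one at a time keeps the word in $\cA$.

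The first marks of $z^\pm$ are covered by a mark of $z$. The second marks of the new letters form a $\prec$-chain, and each of them covers the last mark spelling $P$. Therefore $z^\pm$ overlap $z$, and any two new letters overlap. For $z<y$, the sequence $z,z^+,y^-,y$ shows that $y$ follows $z$.
\end{proof}

\section{Dense systems and obstacles}\label{sec4}

Throughout this section $S$ is a dense system avoiding an admissible word $P$. We show that if the bars miss certain obstacles, then a whole box containing a dense refinement misses them too.

Suppose that we assign a string to each bar, with one mark for each block, and that each mark is given an abscissa in its block. Suppose also that
\begin{enumerate}[label=(S\arabic*)]
\item in every copy of a rooted word, $c'\prec c$ implies that $c'$ has a smaller abscissa than $c$;
\item of two bars with intersecting spans, the lower one has the smaller root.
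\end{enumerate}
Then the strings contain no certificate for the word obtained from $P$ by tripling each symbol. Indeed, overlapping letters would have intersecting spans, so the bars of the letters of $P$ would have disjoint ranges in the right order. The blocks of the middle marks of the triples would then form a copy of $P$. So if the families of strings are $C$-dense with $C\to\infty$, Lemmas~\ref{strings} and~\ref{cert} show that they are $K$-detached with $K\to\infty$.

Rays may or may not contain their starting points.

\begin{lemma}\label{valley}
Let $W$ be a finite set of upward vertical rays that miss the bars. Then $S$ has a dense refinement whose box misses $W$.
\end{lemma}

\begin{proof}
Add a ray far to the left that starts below everything. In each block choose as a mark the abscissa of one of the $M$ lines. Extend each bar to the left until it hits a ray, and put its root slightly to the right of that ray. Bars hitting the same ray get roots in the order of the heights of their top sides.

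Property (S1) is clear. If two bars have intersecting spans, the ray hit by the lower one passes to the left of the higher one. This gives (S2).

We obtain an interval $I$ divided into $N$ parts, and many times $N$ bars that are rooted to the left of $I$ and have marks in many parts. In each such bar keep one block for each part visited, drop the first and the last of these, and merge the rest in pairs. Shorten the bar to the hull of its blocks. Each new block contains a division point of $I$, so this is a dense refinement with spans in $I$. No ray with abscissa in $I$ meets the leftward extension of any of its bars.

Repeat the argument with left and right exchanged. A ray meeting the resulting box would meet the bar with the highest top side or one of its two extensions, which is impossible.
\end{proof}

The other obstacles are pairwise disjoint closed horizontal half-strips extending to the right, possibly half-lines. Given a set $W$ of these, a \emph{chord} is a component of a vertical line with $W$ removed. The ranges of two chords are disjoint or nested, and they shrink as we move to the right.

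\begin{lemma}\label{pocket}
Let $W$ be a finite set of such half-strips that miss the bars. Suppose that there are $M'$ chords such that each bar meets one of them within each of its blocks, and that there are many times $M'$ bars. Then $S$ has a dense refinement whose box misses $W$.
\end{lemma}

\begin{proof}
Reflect the picture so that the half-strips extend to the left, and cut off the chords far above and far below. We define strings on the $y$-axis. The root of a bar is the height of its center. For each block choose one of the $M'$ chords meeting the bar there. The mark of the block lies slightly below the upper end of this chord, and its abscissa is that of the chord. Chords with a common upper end get distinct marks, increasing from left to right.

Suppose that the mark of a chord $c'$ is smaller than that of $c$ and lies in the range of $c$. Then $c'$ is to the left of $c$, and its range is contained in that of $c$. In particular, the range of $c$ contains the root of every bar met by $c'$. So in a copy of a rooted word, the range of the chord of a mark contains all the symbols covered by this mark. This gives (S1), and (S2) is clear.

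We obtain an interval $I$ with lower end $y_0$, divided into $N$ parts, and many times $N$ bars that are rooted below $I$ and have marks in many parts. The chords of these marks all contain the height $y_0$, so the marks are in the order of their abscissas. Drop, merge and shorten as in the previous proof. Each new block contains the abscissa of the rightmost of these chords in some part, so we get a dense refinement. By (D2) we may assume that its bars are below the height $y_0$. The chord of the first, dropped block shows that each bar $R$ satisfies
\begin{quote}
$(*)$\quad every half-strip with a point at a height between the bottom of $R$ and $y_0$ ends to the left of $R$.
\end{quote}

For each half-strip having a point of height at most $y_0$, draw a closed downward ray from the highest such point on its right side. By $(*)$ these rays miss the bars, so by Lemma~\ref{valley} we may assume that they miss the box. A half-strip meeting the box would end to the left of the lowest bar, again by $(*)$. It would thus end within the span of the box, and its ray would meet the box.
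\end{proof}

We now derive the two dichotomies used in the induction. A \emph{target} is a closed interval of the $x$-axis together with a height, called its \emph{birth}.

\begin{lemma}\label{rays}
For any finite set of targets there is a set of upward rays with distinct abscissas, not containing their starting points, with the following properties. There are no more rays than the largest number of disjoint targets. Between any two rays lies a target born no higher than the higher of their starting points. Moreover, $S$ has a dense refinement such that either
\begin{enumerate}[label=(\roman*)]
\item it keeps at least half of the bars, and each bar meets a ray within each of its blocks; or
\item every target contained in the span of its box is born above the box.
\end{enumerate}
\end{lemma}

\begin{proof}
Sweep the plane upward. The rays started so far divide the $x$-axis into open intervals. Whenever one of these contains two disjoint targets that are already born, start a new ray between the two targets. Once there is a ray, each interval contains a born target. This gives the first two properties.

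Cut each bar into many pieces with many blocks. If, for at least half of the bars, every piece meets a ray, we use the spans of the pieces as blocks and get (i).

Otherwise the pieces missing the rays give a dense refinement, and by Lemma~\ref{valley} we may assume that its box misses the rays. The targets in the span of this box that are born below its top side pairwise intersect, so they have a common point. By (D1) keep only blocks on one side of this point, and shorten the bars accordingly. By (D2) delete the bars meeting the top side. This gives (ii).
\end{proof}

\begin{lemma}\label{bands}
Let $W$ be a finite set of pairwise disjoint half-strips that extend to the right and miss the bars. Let $Q$ be a word for which Theorem~\ref{bars} holds. Then either
\begin{enumerate}[label=(\roman*)]
\item $S$ has a dense refinement whose box misses $W$; or
\item $S$ has a copy of $Q$ and, for each letter $z$, a bounded chord $c_z$ that meets the bar of $z$ at or to the left of the start of its first block in the copy, such that these chords have pairwise disjoint ranges.
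\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be $K$-dense with $M$ lines. Cut each bar into $\lfloor\sqrt K\rfloor$ pieces with many blocks. Repeatedly choose a remaining piece with the rightmost left side, and remove all pieces met by the chord through this side. Let $F$ be the set of chosen pieces. Since chords shrink to the right, no chord meets two members of $F$.

If $|F|\le\sqrt KM$, use the spans of all the pieces as blocks. Lemma~\ref{pocket} then gives (i). So assume $|F|>\sqrt KM$.

Sweep from left to right. The start of a half-strip splits the range of a chord in two; we handle simultaneous starts one at a time. Call a split \emph{essential} if both parts contain the range of a member of $F$ that reaches this abscissa or lies further to the right. The essential splits divide $F$ hierarchically, so there are fewer than $|F|$ of them. The chord being split meets at most one member of $F$. Hence at least half of the members pass through at most one essential split of their own chord. Keep these, and shorten each to a part that has many blocks and passes through no such split.

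Now replace the range of each shortened piece by the range of the chord through its left side. We claim that the resulting rectangles are disjoint. Otherwise one piece $\tau$ starts within the span of another piece $\sigma$, at a height in the new range of $\sigma$. No chord meets both pieces, so a split of the chord of $\sigma$ has separated them between the start of $\sigma$ and the start of $\tau$. This split is essential, a contradiction.

As in (D2), at most $2M$ of the rectangles are unbounded. Delete these. Shrink the other ranges slightly to closed intervals, so that they still contain the original ranges and any two that intersected still intersect. We obtain a dense system, and a copy of $Q$ in it gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{bars}}\label{sec5}

By merging blocks, it suffices to consider \emph{reduced} words, in which adjacent symbols differ. Call a word \emph{enclosed} if its first and last symbols are the only two occurrences of one letter. We use induction on the length, treating enclosed words first among the words of a given length. Words of length at most one are trivial.

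Let $P$ be a reduced admissible word of length at least two, and suppose that a dense system $S_0$ avoids it. We will find a dense refinement in a box, together with bars that leave this box. If these bars pass through the box, they extend a shorter word sideways to a copy of $P$. If they pass above or below it, they extend a shorter word upward or downward.

Let $t$ be the largest letter. By Lemma~\ref{gap}, the largest and the smallest letter occur at most twice each, and they cannot both occur twice. By symmetry we assume that the smallest letter occurs once. There are two cases.
\begin{itemize}
\item $P$ is \emph{plain} if $t$ occurs once. Then we let $L$ be the smallest letter and $T=t$.
\item $P$ is \emph{arched} if $t$ occurs twice. Then we let $L$ be the gap of $t$ and $T=tLt$.
\end{itemize}
In both cases the letters of $L$ are smaller than all other letters. The \emph{birth} of a copy of $L$ is the height of the top side of its highest bar. As bars are disjoint, we have:
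\begin{enumerate}[label=(B)]
\item If a copy of $L$ lies in the span of a bar $R$ and is born below the top side of $R$, then all its bars are below $R$.
\end{enumerate}
The auxiliary copies below are all copies in $S_0$.

\begin{lemma}\label{vertical}
There is no dense refinement of $S_0$ inside a rectangle $X$ such that
\begin{enumerate}[label=(\alph*)]
\item in every block lies a copy of $L$ whose bars are below $X$; or
\item in every block $B$ lies a copy of $T$ in which the bar of $t$ is above $X$ and the other bars, if any, are below the bar of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), merge the blocks in triples. Delete $L$ from $P$, and identify its two neighbors if they are equal. By induction we find a copy of this word. Undoing the merging gives a copy of $P$ with $L$ deleted, together with a spare block in the position of $L$. The copy of $L$ in this block completes $P$. The same argument proves (b) for plain words, with $t$ in place of $L$.

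If $P$ is arched, replace the factor $T$ by a single new smallest letter. This word is admissible and shorter, so it has a copy. The copy of $T$ in the block of the new letter completes $P$.
\end{proof}

Let $a$ be the last letter of $P$. We call the right end of $P$ \emph{simple} if $a$ occurs only once or $P$ is enclosed. Otherwise we write $P=HGa$, where $G$ is the last gap of $a$, and define a word $P^*$ by
\[
P^*=aP_0Ga\quad\text{if }P=P_0aGa,\qquad\qquad
P^*=P_0aG'Ga\quad\text{if }P=P_0aG'aGa,
\]
where $a$ does not occur in $P_0$. For example, $P=2435153$ gives $H=243$, $G=515$ and $P^*=3245153$.

The word $P^*$ is reduced and admissible. It is either shorter than $P$ or enclosed of the same length, so the induction hypothesis applies to it. It contains $H$ as a subsequence. Its factor from the first $a$ to the last $a$ contains $L$ and $T$ as subsequences.

A \emph{right witness} of a bar $R$ is a copy of $P^*$ in which $R$ is the bar of $a$. Its \emph{window} is the hull of its two blocks of $R$. Its \emph{height interval} is the closed interval from the birth of its copy of $L$ to the bottom side of its bar of $t$. This interval meets the range of $R$. Simple left ends and left witnesses are defined symmetrically.

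\begin{lemma}\label{prepare}
Possibly after reversing $P$ and reflecting $S_0$, there is a dense refinement $S$ of $S_0$ and a set of upward \emph{key rays} with the following properties. The key rays have distinct abscissas and do not contain their starting points, and there are many times more bars than key rays. Furthermore:
\begin{enumerate}[label=(K\arabic*)]
\item If the right end of $P$ is not simple, each block contains the window of a right witness of its bar. The same holds on the left.
\item Each bar meets a key ray at the right end of each of its blocks. We call it the key ray of the block.
\item If $P$ is plain, the key rays start below all bars.
\item If $P$ is arched, then between any two key rays lies a copy of $L$ born no higher than the higher of their starting points. In each block lies a copy of $T$, with the bar of this block as the bar of $t$, whose copy of $L$ is born no higher than the start of the key ray of the block.
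\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the right end is not simple. Cut each bar into many pieces with many blocks. The pieces containing no window of a right witness of their bar form a system avoiding $P^*$, which cannot be dense. So at least half of the bars have such a window in every piece. Use the spans of these pieces as blocks, and then do the same on the left. This gives (K1), which persists in refinements.

Let the present system be dense with $M$ lines. If $P$ is plain, use these lines, cut off far below, as key rays. Merge the blocks in pairs, and end each new block at a line in the second block of its pair.

If $P$ is arched, apply Lemma~\ref{rays}. The targets are the hulls of the copies of $L$ in the present system, with their births. We get at most $M$ rays, and these are the key rays. By induction every dense refinement contains $L$, so outcome (i) holds.

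Group the blocks of each bar in fours. Choose rays meeting the bar in the second and third blocks of a group. Call the one that starts higher the ray of the group. A copy of $L$ lies between the first and fourth blocks and is born no higher than the start of this ray. By the Erd\H os--Szekeres theorem, each bar has many groups along which these starting heights are monotone. By symmetry we may assume that they are non-decreasing from left to right for at least half of the bars. Keep these bars and pair up their consecutive selected groups. Each pair gives a new block, running from the start of the first group to the ray of the second.
\end{proof}

We fix this system $S$. The \emph{inner blocks} of a bar of $S$ are all but its first two and last two blocks. Its \emph{inner part} is the part of the bar over the hull of these blocks. A bar of $S$ \emph{leaves} a rectangle $X$ \emph{to the right} if its span meets that of $X$ and it has a block entirely to the right of $X$. Leaving to the left is defined symmetrically.

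\begin{lemma}\label{layers}
There is a dense refinement $S'$ of $S$, with box $X$, and a set $W$ of key rays such that each bar of $S'$ meets at least three rays of $W$ within each of its blocks. Every $c\in W$ is the key ray of an inner block $B_c$ of a bar $R_c$ of $S$ such that
\begin{enumerate}[label=(\arabic*)]
\item $R_c$ meets no other ray of $W$ within $B_c$;
\item $R_c$ leaves $X$, provided that the abscissa of $c$ is in the span of $X$ and that either $P$ is plain or the ranges of $R_c$ and $X$ intersect.
\end{enumerate}
\end{lemma}

\begin{proof}
For this proof, extend each key ray that starts within a bar of $S$, and meets it, down to the bottom side of that bar. This does not change which bars it meets.

We divide the key rays into sets $W_1,W_2,\dots$, chosen in rounds. Say that a ray \emph{cuts} a bar if it meets the bar strictly between its first and last blocks. At the start of a round, call an inner block \emph{active} if its bar is cut by a previously chosen ray but meets no such ray within this block.

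If there is no active block, the round consists of one arbitrary unchosen ray. Otherwise we go through the active blocks in the order of their right ends. We choose the key ray of a block unless its bar already meets a ray of this round within the block. A ray $c$ chosen in this way comes with a block $B_c$ and a bar $R_c$. Within $B_c$, the bar $R_c$ meets no other ray of this round.

Suppose that a bar is first cut in round $j$. Its inner part misses the rays of the earlier rounds, and within each inner block it meets $W_j\cup W_{j+1}$. Divide the inner part into many pieces with many blocks. If every piece meets $W_j$, assign the inner part to round $j$, with the spans of the pieces as blocks. Otherwise assign a piece that misses $W_j$ to round $j+1$. In both cases, the part assigned to round $i$ misses the rays of the earlier rounds and has many blocks, within each of which it meets $W_i$.

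By averaging, some round $i$ receives many times $|W_i|$ bars. Merge their blocks in triples. They form a dense system, with the lines through the rays of $W=W_i$. This round has more than one ray, so (1) holds. By Lemma~\ref{valley} we get a dense refinement $S'$ whose box $X$ misses the rays of the earlier rounds.

Each $R_c$ is cut by such an earlier ray, and this ray meets the bottom side of $R_c$. Under the assumptions of (2), the ray reaches the range of $X$, so its abscissa is outside the span of $X$. Beyond it lies the first or the last block of $R_c$.
\end{proof}

\begin{lemma}\label{horizontal}
Let $S'$ be a dense refinement of $S$ inside a rectangle $X$. Then $S'$ has a dense refinement whose box $X'$ has the following property, for every bar $R$ of $S$ that leaves $X$ to the right.
\begin{enumerate}[label=(\alph*)]
\item If the right end of $P$ is simple, the inner part of $R$ misses $X'$.
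\item Otherwise, no right witness of $R$ has both its window in the span of $X'$ and its height interval in the range of $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the bars that leave $X$ to the right \emph{long}. Their spans share a point, so their ranges are pairwise disjoint. Let $Q$ be $P$ without its last symbol.

The bars of $S'$ that come from long bars cannot form a dense system. If $a$ occurs in $Q$, a copy of $Q$ among them would extend to $P$. If $a$ does not occur in $Q$, set aside every second one of them, as well as the lowest and the highest. A copy of $Q$ in the rest would extend to $P$ by a bar that was set aside. So by (D1) we may assume that no bar of $S'$ comes from a long bar.

(a) Each long bar gives a half-strip with the same range, starting at the right end of its first block. These half-strips miss the bars of $S'$. Apply Lemma~\ref{bands} to them and to $Q$. Outcome (i) is what we want, so assume (ii).

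A half-strip bounding $c_z$ has its range disjoint from that of every other chord $c_y$. Otherwise it would start to the right of $c_y$, and the range of $c_y$ would contain that of $c_z$. So there are long bars between the bars of any two consecutive letters of the copy, above the highest one and below the lowest one. If $a$ occurs once in $P$, one of these completes $P$.

If $P=aGa$ is enclosed, take the long bar whose half-strip bounds $c_a$ from above. It has a block to the left of the copy of $G$ and a block to the right of $X$. It can replace the bar of $a$, and we get $P$ again.

(b) Consider the right witnesses of the long bars, and sweep from left to right. A witness becomes available at the right end of its window. Whenever the range of a current chord contains three disjoint height intervals of available witnesses, we start a half-line to the right. Its height is chosen in the middle interval and in the range of the corresponding long bar. These half-lines miss the bars of $S'$. The range of every bounded chord contains the height interval of a witness that is available at that chord.

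Apply Lemma~\ref{bands} to these half-lines and the word $aG$. Suppose that (ii) holds. Take a witness that is available at $c_a$ and has its height interval in the range of $c_a$. We combine its copy of $H$, the copy of $G$, and a block of its long bar to the right of $X$. These are in the correct horizontal order.

Suppose that $G$ has letters smaller than $a$. Then they are smaller than all letters of $H$, and $G$ contains $L$. Their bars are below the range of $c_a$, while all bars of $H$ are above the lower end of the height interval. Similarly, if $G$ has letters larger than $a$, then it contains $t$, and their bars are above those of $H$. So we have a copy of $P$, a contradiction.

Hence (i) holds. Among the witnesses with window in the span and height interval in the range of the resulting box, no three have disjoint height intervals. So two horizontal lines meet all these intervals. By (D2) and (D1) we pass to a dense refinement whose box meets neither line.
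\end{proof}

\begin{proof}[Proof of Theorem~\ref{bars}.]
Take $S'$, $X$ and $W$ from Lemma~\ref{layers}.

\medskip
\noindent\emph{The plain case.} Let $c$ and $c'$ be rays of $W$ within a block of $S'$, with $c$ to the left of $c'$. By (1) and (K3), the block $B_{c'}$ lies between them. By (2), its bar leaves $X$. By (D1) and symmetry, we may thus assume that each block of $S'$ contains an inner block of a bar that leaves $X$ to the right. Apply Lemma~\ref{horizontal}.

If the right end of $P$ is simple, each of these bars is above or below $X'$. Otherwise each of these inner blocks contains the window of a right witness whose height interval is not contained in the range of $X'$. Then the bar of $t$ in this witness is above $X'$, or the bar of $L$ is below $X'$. In either situation (D1) gives a dense refinement that contradicts Lemma~\ref{vertical}.

\medskip
\noindent\emph{The arched case.} We first find a dense refinement of $S'$ whose box misses the inner parts of all bars that leave $X$. By symmetry it is enough to handle the bars that leave to the right, and then repeat on the left. If the right end of $P$ is simple, Lemma~\ref{horizontal}(a) does this.

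Suppose that the right end is not simple. Then the first letter of $P$ occurs only once. Indeed, every gap of an arched word contains $L$. So no letter has two gaps, and the first letter differs from $a$. If the first letter had a gap, it would alternate with $a$, giving $1212$ or $2121$.

Let $X_0$ be the box given by Lemma~\ref{horizontal}(b). Consider the right witnesses of the bars leaving $X$ to the right whose windows lie in the span of $X_0$. Apply Lemma~\ref{rays} to the refinement in $X_0$. The targets are these windows, each born at the lower end of its height interval.

Suppose that outcome (i) holds, and merge the blocks in pairs. Each block then contains the window of a witness whose copy of $L$ is below the bar of the block, by (B). The height interval of this witness is not contained in the range of $X_0$. So its copy of $L$ is below $X_0$, or its bar of $t$ is above $X_0$. By (D1) this contradicts Lemma~\ref{vertical}. Thus outcome (ii) holds, with some box $X_1$.

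Let $R$ leave $X$ to the right, and suppose that its inner part meets $X_1$. The second block of $R$ contains the window of a right witness, born no higher than the bottom of $R$. This window cannot lie in the span of $X_1$, so it extends to the left of $X_1$. Therefore $R$ leaves $X_1$ to the left. The left end of $P$ is simple, so the mirror image of Lemma~\ref{horizontal}(a), applied with $X_1$, gives a box that misses the inner parts of all such bars.

We now have a dense refinement of $S'$ whose box $X'$ misses the inner parts of all bars that leave $X$. Let $c\in W$ have its abscissa in the span of $X'$. If the range of $R_c$ met that of $X'$, then the inner part of $R_c$ would meet $X'$, and $R_c$ would leave $X$ by (2). So $R_c$ is above or below $X'$. Each bar $R$ of our refinement therefore meets, within each of its blocks, two rays $c,c'\in W$ for which $R_c$ and $R_{c'}$ are on the same side of $X'$. Let $c$ be the left one.

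If both bars are below $X'$, then both rays start below $X'$. By (K4) a copy of $L$ lies between the rays and below $X'$.

If both bars are above $X'$, then $c$ passes through the range of $R_{c'}$. By (1), the block $B_{c'}$ lies between the two rays. By (K4) a copy of $T$ lies in this block, with $R_{c'}$ as the bar of $t$. Its copy of $L$ is born no higher than the start of $c'$, so it is below $R$ by (B).

By (D1) we contradict Lemma~\ref{vertical} once more. This completes the induction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec6}

\noindent{\bf A.} For permutations, Section~\ref{sec5} needs only plain words with simple ends. This gives another proof of the theorems of \cite{MT,G09}, but with far worse constants. For permutation matrices of size $k$ the constant in the linear bound is $2^{O(k)}$, by a theorem of Fox \cite{Fox}. Does such a bound hold for every admissible word of length $k$?
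\medskip

\noindent{\bf B.} Theorem~\ref{dich} concerns a single forbidden matrix. A finite family of light matrices can have a linear extremal function even if none of its members does. For instance, a matrix with three 1 entries in each of two rows contains a two-row alternation of length three, and interactions of this kind among several non-linear patterns are not covered by our argument. We do not know whether the gap between $O(n)$ and $\Omega(n\alpha(n))$ persists for finite families.
\medskip

\noindent{\bf C.} Linear extremal functions are now characterized for connected matrices \cite{KT}, for light matrices and for their transposes. The question of F\"uredi and Hajnal for arbitrary matrices remains open, as does the corresponding question of \cite{KT} for disconnected edge-ordered graphs. Our proof relies on the fact that a 1 of a light matrix may be placed anywhere within a block. This freedom is lost as soon as two entries must share a column.

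\end{document}
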